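\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\str}{STr}
\DeclareMathOperator{\zhu}{Zhu}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
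\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\vac}{{\left|0\right>}}

\begin{document}

\begin{center}
{\LARGE\bf Modularity of Relatively Rational Vertex Algebras\\[2mm] via Rays of Irrational Slope}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\noindent\textbf{Abstract.}
We give a short proof of the theorem of Arakawa and van Ekeren on the supertrace functions of a vertex superalgebra that is rational and cofinite relative to a current. We work on a ray $z=\al\tau+\beta$ of irrational slope, where Nakayama's lemma shows that the supertrace functions span the conformal blocks. The proof uses no twisted modules, no shift operators and no series expansions of general conformal blocks.

\vspace*{8mm}

\section{Introduction}

Zhu's theorem \cite{Z96} says that the trace functions of a rational, $C_2$-cofinite vertex operator algebra span a representation of $SL_2(\Z)$. Simple affine vertex algebras of admissible level satisfy neither hypothesis in general. To treat them, Arakawa and van Ekeren \cite{AE19} proved a version of Zhu's theorem in which both hypotheses are imposed relative to a current. In this paper we prove their theorem directly.

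Let $(V,\om)$ be a conformal vertex superalgebra of central charge $c_V$ with integer conformal weights. Let $h$ be an even vector of weight $1$ such that $h_0$ is semisimple on $V$ and
\begin{equation}\label{ope}
[h_\la h]=2\la\vac,\qquad [\om_\la h]=(T+\la)h-p\tfrac{\la^2}{2}\vac
\end{equation}
for some constant $p$. Write $V^m$ for the eigenspace of $h_0$ with eigenvalue, or \emph{charge}, $m$, and put $V^+=\bigoplus_{m\ne0}V^m$ and $\om_\al=\om-\al Th$. Following \cite{AE19}, we say that $V$ is
\begin{itemize}
\item \emph{cofinite relative to $h$} if $V^0_{(-2)}V^0+V_{(-1)}V^+$ has finite codimension in $V$;
\item \emph{rational relative to $h$} if $(V,\om_\al)$ is conformal and rational for all small $\al\in\Q_{>0}$.
\end{itemize}
A positive energy module is \emph{$h$-stable} if it also has positive energy for $\om_\al$, for all small $\al\in\Q_{>0}$. Let $\X$ be the set of irreducible $h$-stable modules. For $M\in\X$ and $u\in V$ put
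\[
F_M(\tau,z|u)=\str_M u_0\,e^{2\pi iz(h_0-p/2)}q^{L_0-c_V/24},
\]
a double series summed over the joint eigenspaces of $L_0$ and $h_0$. For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ put $A(\tau,z)=\left(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\right)$ and
\begin{equation}\label{action}
[F\cdot A](\tau,z|u)=\exp\left[-2\pi i\frac{cz^2}{c\tau+d}\right]
F\left(A(\tau,z)\,\bigg|\,(c\tau+d)^{-L_{[0]}}\exp\left[-\frac{cz}{c\tau+d}I\right]u\right),
\end{equation}
where
\[
L_{[0]}=L_0-\sum_{n\ge1}\frac{(-1)^n}{n(n+1)}L_n,\qquad I=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}h_n.
\]

\begin{thm}\label{main}
Let $V$ be rational and cofinite relative to $h$.
\begin{enumerate}[\upshape(a)]
\item The set $\X$ is finite, and there is $\eps>0$ such that all the series $F_M(\tau,z|u)$ converge absolutely and uniformly on compact subsets of
\[
\Omega=\{(\tau,z)\in\HH\times\C\mid 0<\Imm z<\eps\Imm\tau\}.
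\]
\item For each $A\in SL_2(\Z)$ there is a constant matrix $\rho(A)$ such that, on $\Omega_A=\Omega\cap A^{-1}\Omega$ and for all $u\in V$,
\begin{equation}\label{modular}
[F_M\cdot A](\tau,z|u)=\sum_{M'\in\X}\rho_{M,M'}(A)\,F_{M'}(\tau,z|u).
\end{equation}
\item Suppose that \textup{(1)} for $u=\vac$ the relation \eqref{modular} holds with $\rho$ equal to a representation $\upsilon$ of $SL_2(\Z)$, and that \textup{(2)} the functions $F_M(\tau,z|\vac)$, $M\in\X$, are linearly independent. Then \eqref{modular} holds with $\rho=\upsilon$ for all $u\in V$, throughout the intersection of the domains of convergence of its two sides.
\end{enumerate}
\end{thm}

Parts (a) and (c) give \cite[Theorem 1.2]{AE19}, whose hypothesis of independence on each line $z=\al\tau+\beta$ implies (2). The sign of $p$ in \eqref{ope} is that of \cite[Section 5]{AE19}, where the theorem is proved; the introduction there prints the opposite sign. We do not assume that $V$ is finitely generated.

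The proof in \cite{AE19} applies van Ekeren's modularity theorem for twisted modules \cite{E13} to $(V,\om_\al)$, with $\al$ rational. It then returns to untwisted modules by means of Li's shift operators and Baker--Campbell--Hausdorff formulas. Most of the work lies in \cite{E13}, which follows Zhu: an arbitrary conformal block is expanded in powers of $q$ and $\log q$, and is then exhausted by trace functions. Recently Arakawa, van Ekeren and Li \cite{AEL26} proved Jacobi invariance, without (1) and (2), for finitely strongly generated vertex algebras that are stably quasi-lisse and stably rational. Their setting overlaps with ours, so part (b) is in large measure theirs. Their proof constructs a holonomic $\mathcal D$-module, proves an isospectrality result in order to expand its flat sections in two variables, and again proceeds by exhaustion.

We never expand a general conformal block. The function $F_M\cdot A$ satisfies the same differential equations as the supertrace functions, so it suffices to prove \eqref{modular} at one point. We take this point far out on a ray $z=\al\tau+\beta$ with $\al$ \emph{irrational}. On such a ray charged vectors cause no resonances, the double series $F_M$ becomes a single series without any collecting of terms, and the coinvariants form a finitely generated module whose fibre at $q=0$ is the even cocentre of a semisimple algebra. Nakayama's lemma then gives the required spanning statement. Apart from the axioms, we quote two standard facts about vertex algebras: Zhu's change of coordinate and the Zhu algebra correspondence.

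Several ingredients are known, although we include their proofs. The trace recursion, and the passage from cofiniteness to a differential equation, are Zhu's \cite{Z96}; the twisted Weierstrass functions and the corresponding recursion are in \cite{DLM00,MTZ08}. The connection in $(\tau,z)$ and its equivariance appear in \cite{HE16,AEL26}. Counting conformal blocks on a nodal curve goes back to \cite{TUY89}. The closest use of that idea is by Gao and Liu \cite{GL25}, who reprove Zhu's theorem in the $C_2$-cofinite case by combining the factorisation theorem of \cite{DGT24} with independence of traces near the cusp. Shan, Yan and Zhu \cite{SYZ26} identify the nodal fibre of the ordinary coinvariants with the cocentre of the Zhu algebra. What we add is the use of an irrational ray to carry out such a count in the relative setting, together with Lemma \ref{support}, which makes rationality available on that ray.

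\emph{Notation.} We write $\HH$ for the upper half plane and $q^\la=e^{2\pi i\la\tau}$. The \emph{slope} of $(\tau,z)$ is $\Imm z/\Imm\tau$. We put $D_\tau=\frac1{2\pi i}\partial_\tau$ and $D_z=\frac1{2\pi i}\partial_z$. The hypotheses of Theorem \ref{main} are in force throughout. Both sides of \eqref{modular} vanish for $u\in V^+$, so we regard $F_M$ as a function on $V^0$.

\section{Preliminaries on Vertex Algebras}

\subsection{Modes}

As in \cite{AE19}, the weights of a conformal vertex algebra are rational and bounded below. Since $\om_\al$ has energy operator $L_0+\al h_0$, all charges are rational. Modes are always indexed relative to $\om$, so that $u_n=u_{(n+\Delta-1)}$ for $u$ of weight $\Delta$. A \emph{pair of charge $m$} consists of vectors $u\in V^m$ and $v\in V^{-m}$, homogeneous in weight and parity.

Put
\[
Y[u,t]=Y(e^{tL_0}u,e^t-1),\qquad \tom=\om-\tfrac{c_V}{24}\vac,\qquad J=h-\tfrac p2\vac,
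\]
and for a Laurent series $f(t)$ put
\[
u\{f\}v=\res_t f(t)Y[u,t]v\,dt.
\]
If $f=t^{-k}+\cdots$ then $u\{f\}v$ equals $u_{(-k)}v$ plus terms of lower weight. Note that $\tom\{t\}=L_{[0]}$, $J\{t\}=I$ and $J\{1\}=h_0$. The operator $L_{[0]}$ is semisimple with integer eigenvalues, $I$ is locally nilpotent, and both preserve charge and parity. From \eqref{ope} and skew-symmetry,
\begin{equation}\label{values}
L_{[0]}J=J,\qquad L_{[0]}\tom=2\tom,\qquad IJ=2\vac,\qquad I\tom=J.
\end{equation}
By \cite[Theorem 4.2.1]{Z96}, $(V,Y[\,\cdot\,,t],\tom)$ is again a conformal vertex algebra. Its commutator formula gives $[L_{[0]},I]=-I$ and, for $u\in V^m$,
\begin{equation}\label{conj}
[L_{[0]},Y[u,t]]=Y[L_{[0]}u,t]+t\partial_tY[u,t],\qquad [I,Y[u,t]]=Y[(I+mt)u,t].
\end{equation}
Since $\om$ and $h$ are even, these formulas are unchanged in the super case.

We regard a function of $w$ as a function of $t$ through $w=e^t$. Let $f\in\C[w^{\pm1},(w-1)^{-1}]$ have expansions $\sum f^+_nw^n$ on $|w|>1$ and $\sum f^-_nw^n$ on $0<|w|<1$. The Borcherds identity says that, on every $V$-module,
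\begin{equation}\label{borcherds}
(u\{f\}v)_0=\sum_{n\in\Z}\left(f_n^+\,u_nv_{-n}-(-1)^{|u||v|}f_n^-\,v_{-n}u_n\right).
\end{equation}

\subsection{Zhu Algebras}

Let $\al\in\R$. We call a weak $V$-module \emph{$\al$-positive} if it has a grading $M=\bigoplus_{r\in\R_{\ge0}}M(r)$ with $u_nM(r)\subset M(r-n+m\al)$ for $u\in V^m$. These are the positive energy modules for $\om_\al$. Rationality of $(V,\om_\al)$ means that every such module is a direct sum of irreducible ones, and that the latter are finite in number and have finite dimensional graded pieces.

For irrational $\al$ and a pair $(u,v)$ of charge $m$, put
\begin{equation}\label{circ}
u\circ v=u\left\{\frac{w^{\lfloor m\al\rfloor+1}}{w-1}\right\}v\quad(m\ne0),\qquad
u\circ v=u\left\{\frac{w}{(w-1)^2}\right\}v\quad(m=0).
\end{equation}
For $u,v\in V^0$ put $u*v=u\{\frac{w}{w-1}\}v$. We use Zhu's correspondence in the form given by De Sole and Kac, who allow superalgebras with arbitrary real conformal weights.

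\begin{thm}[{\cite[Section 2, in particular Theorem 2.30]{DK06}}]\label{zhu}
For each $\al\in\R$ there is a unital associative superalgebra $\zhu_\al$, a quotient of the space $\bigoplus_{m\al\in\Z}V^m$, which acts on the piece $M(0)$ of every $\al$-positive module, with $u\in V^m$ acting as $u_{m\al}$. Every $\zhu_\al$-module arises in this way, and $M\mapsto M(0)$ is a bijection from irreducible $\al$-positive modules with $M(0)\neq0$ to irreducible $\zhu_\al$-modules. If $\al$ is irrational, $\zhu_\al$ is the quotient of $V^0$ by the span of the vectors \eqref{circ}, with product $*$.
\end{thm}

If $W$ is a direct sum of irreducible $\al$-positive modules, then $W(0)$ is completely reducible. So relative rationality has the following consequence (cf.\ \cite[Theorem 8.1]{DLM98}).
\begin{enumerate}
\item[(R)] For all small $\al\in\Q_{>0}$ the algebra $\zhu_\al$ is semisimple, and the irreducible $\al$-positive modules are finite in number and have finite dimensional graded pieces.
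\end{enumerate}

\begin{rem}
Our convention on positive energy is the usual one \cite{Z96,DLM98,DK06}. The wording of \cite[Section 2.1]{AE19} asks that the grading be by finite dimensional eigenspaces of $L_0$, but the theorem there is proved and applied under the usual convention. Indeed it is applied to admissible modules with infinite dimensional $L_0$-eigenspaces, and rationality enters its proof through \cite{E13} in the form (R); see the remarks after Theorem 1.3 of \cite{E13}. We too use rationality only through (R).
\end{rem}

\subsection{Relative Cofiniteness}

\begin{lemma}\label{finite}
Let $K$ be a commutative $\C$-algebra and $\mathcal N\subset K\otimes V^0$ a $K$-submodule. Suppose that for every pair $(u,v)$ of charge $m$ it contains an element $u_{(-1)}v+\cdots$ if $m\neq0$, and an element $u_{(-2)}v+\cdots$ if $m=0$, where the dots denote terms of lower weight. Then finitely many vectors of $V^0$ generate $(K\otimes V^0)/\mathcal N$ over $K$.
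\end{lemma}

\begin{proof}
The leading terms span the charge zero part of $V^0_{(-2)}V^0+V_{(-1)}V^+$, which is a graded subspace of finite codimension in $V^0$. By induction on weight, a homogeneous basis of a complement generates the quotient.
\end{proof}

\section{Stable Modules}

By a \emph{weight module} we mean a nonzero weak module which is a direct sum of joint generalised eigenspaces $M_\nu$ of $(L_0,h_0)$, and whose set of weights $\supp M\subset\C^2$ lies in one coset of $\Z\times\Q$. The \emph{$\al$-energy} of a weight $(\la,\mu)$ is the real part of $\la+\al\mu$. For $N\in\Z_{>0}$ put
\[
\eps=1/N,\qquad \Gamma=\Z_{\ge0}\,(0,1/N)+\Z_{\ge0}\,(1,-N).
\]
If $0<\al<\eps$ then both generators of $\Gamma$ have positive $\al$-energy, so only finitely many points of $\Gamma$ have $\al$-energy below any given bound.

\begin{lemma}\label{support}
The following holds for all sufficiently divisible $N$. If the $\al$-energy is bounded below on the weights of a weight module $M$, for some real $\al\in(0,\eps)$, then $\supp M\subset\nu+\Gamma$ for some $\nu\in\supp M$.
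\end{lemma}

\begin{proof}
For a given pair, the vector $u\circ v$ is the same for all small $\al>0$: the exponent in \eqref{circ} is $1$ for $m>0$ and $0$ for $m<0$. In this proof $u\circ v$ denotes this vector. By Lemma \ref{finite} these vectors span a subspace of finite codimension in $V^0$. Hence there are nonzero polynomials $g_1,g_2$ such that $g_1(\om*)\vac$ and $g_2(h*)\vac$ are finite sums of vectors $u\circ v$. Fix such sums, and let $Z$ be the finite set of $(\la,\mu)$ with $g_1(\la)=g_2(\mu)=0$. For sufficiently divisible $N$:
\begin{enumerate}[(i)]
\item $\Gamma$ contains $(0,|m|)$ and $(1,-|m|)$ for the charge $m$ of each pair in the two sums;
\item if $\nu,\nu'\in Z$ and $\nu-\nu'\in\Z\times\Q$, then $\Gamma$ contains $\nu-\nu'$ or $\nu'-\nu$.
\end{enumerate}

Call $\nu\in\supp M$ \emph{minimal} if it is the only weight in $\nu-\Gamma$. In that case $u_nM_\nu=0$ whenever $u\in V^m$ and $(n,-m)\in\Gamma\setminus\{0\}$. Apply \eqref{borcherds} to a pair in our sums. The right hand factor of each term of $(u\circ v)_0$ is either a positive mode or the zero mode of a vector of negative charge, so by (i) it kills $M_\nu$. In the same way $(u*v)_0=u_0v_0$ on $M_\nu$ for all $u,v\in V^0$. Thus $g_1(L_0)$ and $g_2(h_0)$ kill $M_\nu$, and $\nu\in Z$. By (ii) there is at most one minimal weight. Finally, for any weight $\nu'$ the set $(\nu'-\Gamma)\cap\supp M$ is finite, and an element of least $\al$-energy in it is minimal.
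\end{proof}

We fix such an $N$, large enough that (R) holds for all rational $\al\in(0,\eps)$.

\begin{cor}\label{stable}
For each rational $\al\in(0,\eps)$, the set of irreducible $\al$-positive modules is $\X$. In particular $\X$ is finite. Each $M\in\X$ is a direct sum of finite dimensional joint eigenspaces of $(L_0,h_0)$, and has a weight $\nu_M$ with $\supp M\subset\nu_M+\Gamma$.
\end{cor}

\begin{proof}
Let $M$ be irreducible and $\al$-positive for some rational $\al\in(0,\eps)$, as every member of $\X$ is. A nonzero graded piece is finite dimensional, so it contains a joint eigenvector, and this generates $M$. Hence $M$ is a weight module on which $L_0$ and $h_0$ are semisimple, and its grading is by $\al$-energy up to a constant. Lemma \ref{support} provides $\nu_M$. Placing $M_{\nu_M+(n,m)}$ in degree $n+\al'm$ makes $M$ an $\al'$-positive module for every $\al'\in[0,\eps)$.
\end{proof}

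For $M\in\X$ and $u\in V^0$ put $\phi_M(u)=\str_{M_{\nu_M}}u_0$.

\begin{prop}\label{cocentre}
Let $\al\in(0,\eps)$ be irrational. Let $\phi$ be an even linear functional on $V^0$ that kills the vectors \eqref{circ} and the vectors $u\{1\}v$ for $u,v\in V^0$. Then $\phi$ is a linear combination of the $\phi_M$.
\end{prop}

\begin{proof}
The algebra $\zhu_\al$ is finite dimensional by Lemma \ref{finite}. Realise its regular module as $W(0)$ for an $\al$-positive module $W$. This action is faithful and $(u\{1\}v)_0=[u_0,v_0]$, so the class of $u\{1\}v$ is the supercommutator of $u$ and $v$, and the classes of $\om$ and $h$ are central.

Let $U\subset W(0)$ be a joint generalised eigenspace of $(L_0,h_0)$, of weight $\nu$ say, and let $W'$ be the $V$-submodule it generates. Then $W'$ is a weight module in which the weight $\nu+(n,m)$ lies in degree $n+\al m\ge0$. So $W'_\nu=U$, and Lemma \ref{support} gives $\supp W'\subset\nu+\Gamma$. Hence for rational $\al'\in(0,\eps)$ the module $W'$ is $\al'$-positive with degree zero piece $U$. Vectors of nonzero charge in $\zhu_{\al'}$ act on $U$ by zero, because they shift the eigenvalue of $h_0$. Therefore $\zhu_\al$ and $\zhu_{\al'}$ have the same image in $\en U$. By (R), Theorem \ref{zhu} and Corollary \ref{stable}, $U$ is a direct sum of irreducible modules of the form $M_{\nu_M}$.

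Thus $\zhu_\al$ is semisimple, and each of its irreducible modules is some $M_{\nu_M}$. A finite dimensional semisimple superalgebra is a product of factors $\en(\C^{k|l})$ and $\en(\C^k)\otimes\C[\theta]/(\theta^2-1)$, with $\theta$ odd \cite[Section 12.2]{K05}. Since $\phi$ kills supercommutators, it is a multiple of the supertrace on a factor of the first kind. It vanishes on a factor of the second kind, where each even element $x$ equals $\frac12[x\theta,\theta]$.
\end{proof}

\section{Conformal Blocks}

Let $\Lambda=2\pi i(\Z\tau+\Z)$. Let $\E_m(\tau,z)$ be the space of meromorphic functions $f(t)$ on $\C$ such that
\[
f(t+2\pi i(k\tau+l))=e^{2\pi ikmz}f(t)\qquad(k,l\in\Z),
\]
with poles only on $\Lambda$, of order at most $1$ if $m\ne0$ and at most $2$ if $m=0$. Let $\zeta(t)=\zeta(t,\tau)$ be the odd meromorphic function which has simple poles of residue $1$ on $\Lambda$, has no other poles, and satisfies
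\[
\zeta(t+2\pi i(k\tau+l))=\zeta(t)-k.
\]
It is unique by Liouville's theorem, and a formula for it is given in Section \ref{rays}. The space $\E_0$ is spanned by $1$ and $\partial_t\zeta$.

\begin{defn}
A \emph{block} at $(\tau,z)$ is an even linear functional on $V^0$ that kills $u\{f\}v$ for all $m$, all pairs $(u,v)$ of charge $m$ and all $f\in\E_m(\tau,z)$. A function $S(\tau,z|u)$, linear in $u\in V^0$ and holomorphic on an open subset of $\HH\times\C$, is \emph{flat} if
\begin{equation}\label{flat}
D_zS(u)=S(J\{\zeta\}u),\qquad D_\tau S(u)=S(\tom\{\zeta\}u).
\end{equation}
\end{defn}

\begin{lemma}\label{unique}
If $S$ is flat on a connected open set, and at one point $S(u)=0$ for all $u$, then $S=0$.
\end{lemma}

\begin{proof}
By \eqref{flat}, every partial derivative of $S(u)$, of any order, is a finite sum of functions $S(v)$ with holomorphic coefficients. So the Taylor series of $S(u)$ at that point is zero.
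\end{proof}

Write $j=j_A(\tau)=c\tau+d$. The identity $j_{AB}(\tau)=j_A(B\tau)j_B(\tau)$ and its logarithmic derivative, together with $[L_{[0]},I]=-I$, show that \eqref{action} is a right action.

\begin{prop}\label{covariance}
If $S$ is a block at $A(\tau,z)$, then $S\cdot A$ is a block at $(\tau,z)$. If $S$ is flat, then so is $S\cdot A$.
\end{prop}

\begin{proof}
Put $s=cz/j$, $\kappa=c/(2\pi ij)$, $\eta=e^{-2\pi icz^2/j}$ and
\[
\ga=j^{-L_{[0]}}e^{-sI}=e^{-czI}j^{-L_{[0]}}.
\]
Then $S'=S\cdot A$ is given by $S'(u)=\eta\,S(\ga u)$, where $S$ is evaluated at $A(\tau,z)$. Exponentiating \eqref{conj} gives $\ga Y[u,t]\ga^{-1}=e^{-smt}Y[\ga u,t/j]$ for $u\in V^m$. Hence
\begin{equation}\label{transport}
\ga(u\{f\}v)=(\ga u)\{f^A\}(\ga v),\qquad\text{where}\quad f^A(t)=je^{-cmzt}f(jt).
\end{equation}
Let $f\in\E_m(\tau,z)$. Then $f^A$ has period $2\pi i$. Under $t\mapsto t+2\pi iA\tau$ it is multiplied by $e^{2\pi imz(a-cA\tau)}$, and $a-cA\tau=1/j$. So $f^A\in\E_m(A(\tau,z))$, which proves the first claim.

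The function $\zeta+\kappa t$ is invariant under $t\mapsto t+2\pi i(c\tau+d)$, and changes by $-a+cA\tau=-1/j$ under $t\mapsto t+2\pi i(a\tau+b)$. By the characterisation of $\zeta$, with $m=0$ in \eqref{transport},
\begin{equation}\label{zeta}
(\zeta+\kappa t)^A=\zeta(t,A\tau).
\end{equation}
The two expressions for $\ga$ give $D_z\ga=-\kappa\ga I$ and $D_\tau\ga=-\kappa\ga L_{[0]}$. So by the chain rule
\begin{align*}
D_zS'(u)+\kappa S'(Iu)&=\eta\left[(j^{-1}D_z-2s)S\right](\ga u),\\
D_\tau S'(u)+\kappa S'(L_{[0]}u)&=\eta\left[(j^{-2}D_\tau-sj^{-1}D_z+s^2)S\right](\ga u),
\end{align*}
where the brackets are evaluated at $A(\tau,z)$. On the other hand \eqref{values} gives
\[
\ga J=j^{-1}J-2s\vac,\qquad \ga\tom=j^{-2}\tom-sj^{-1}J+s^2\vac,
\]
and $\vac\{\zeta\}$ is the identity. Since $S$ is flat, the two right hand sides are therefore $\eta\,S((\ga x)\{\zeta(t,A\tau)\}\ga u)$ for $x=J$ and $x=\tom$ respectively. By \eqref{transport} and \eqref{zeta} this equals $S'(x\{\zeta\}u)+\kappa S'(x\{t\}u)$. The terms in $\kappa$ cancel, leaving \eqref{flat} for $S'$.
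\end{proof}

\section{Modular Invariance of Supertrace Functions}

\subsection{Rays of Irrational Slope}\label{rays}

Fix an irrational $\al\in(0,\eps)$ and $\beta\in\R$, and set $z=\al\tau+\beta$. Let $\widehat R$ be the ring of formal series $\sum_{\la\ge0}r_\la q^\la$ having finitely many terms below any given exponent. Let $R$ be the subring of series that converge absolutely for all $\tau\in\HH$. By Corollary \ref{stable}, the restriction of $F_M$ to the ray is a formal series
\begin{equation}\label{leading}
F_M(u)=k_Mq^{\la_M}\left(\phi_M(u)+\text{positive powers of $q$}\right)\in q^{\la_M}\widehat R,
\end{equation}
with constants $k_M\ne0$ and $\la_M\in\C$.

Given a charge $m$, put $\xi_n=q^ne^{-2\pi imz}=e^{-2\pi im\beta}q^{n-m\al}$. The exponent $n-m\al$ vanishes only for $m=n=0$. Define
\[
P_m(w)=\frac{w^{\lfloor m\al\rfloor+1}}{w-1}-\sum_{n>m\al}\frac{\xi_n}{1-\xi_n}w^n+\sum_{n<m\al}\frac{\xi_n^{-1}}{1-\xi_n^{-1}}w^n.
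\]
The sums converge for $|q|<|w|<|q|^{-1}$. Expanding the fractions in geometric series, we see that the Laurent coefficients of $P_m$ at $t=0$ lie in $R$, and that setting $q=0$ leaves only the first term of $P_m$.

Let $P_n^+$ and $P_n^-$ be the coefficients of $w^n$ in $P_m$ on $1<|w|<|q|^{-1}$ and on $|q|<|w|<1$. They are $\xi_n/(\xi_n-1)$ and $1/(\xi_n-1)$, except that for $m=n=0$ they are $1$ and $0$. Thus
\begin{equation}\label{key}
P_n^+-\xi_nP_n^-=\delta_{m,0}\delta_{n,0}.
\end{equation}
Equivalently $P_m(qw)=e^{2\pi imz}P_m(w)-\delta_{m,0}$, which continues $P_m$ meromorphically to $\C^\times$. It follows that $\zeta=P_0-\frac12$. For $m\ne0$ it follows that $P_m$ spans $\E_m(\tau,z)$, since an element without poles has all its Fourier coefficients zero, no $\xi_n$ being $1$.

Let $C$ be the quotient of $R\otimes V^0$ by the $R$-submodule generated by the odd vectors and by
\begin{equation}\label{relations}
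u\{P_m\}v\quad(m\ne0),\qquad u\{-\partial_t\zeta\}v\quad\text{and}\quad u\{1\}v\quad(m=0),
\end{equation}
where $(u,v)$ runs over pairs of charge $m$. By Lemma \ref{finite} it is generated by finitely many vectors $u^1,\dots,u^k\in V^0$. A block at a point of the ray is the same thing as an $R$-linear map $C\to\C$, where $R$ acts on $\C$ by evaluation at that point.

\begin{lemma}\label{recursion}
As a formal series on the ray, $F_M$ factors through $C$. It satisfies \eqref{flat}, the derivatives being taken term by term before restriction to the ray.
\end{lemma}

\begin{proof}
Clearly $F_M$ kills odd vectors. Let $(u,v)$ be a pair of charge $m$. Put $\Phi=e^{2\pi izJ_0}q^{\tom_0}$ and $X_n=\str_Mu_nv_{-n}\Phi$. Since $u_n\Phi=\xi_n\Phi u_n$, cyclicity of the supertrace gives
\[
(-1)^{|u||v|}\str_Mv_{-n}u_n\Phi=\xi_nX_n.
\]
So by \eqref{borcherds}
\[
F_M(u\{f\}v)=\sum_n(f_n^+-\xi_nf_n^-)X_n.
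\]
This formula extends to $f=P_m$ and $f=\partial_tP_0$. Indeed the coefficient of each power of $q$ in these functions lies in $\C[w^{\pm1},(w-1)^{-1}]$, and only finitely many terms contribute to each power of $q$ in the result. By \eqref{key} we get $F_M(u\{P_m\}v)=\delta_{m,0}X_0$. For $m=0$ we get zero for $f=1$, because $\xi_0=1$, and zero for $f=\partial_tP_0$, because $\partial_t$ multiplies $P_n^\pm$ by $n$. Thus $F_M$ kills \eqref{relations}, and $F_M(u\{\zeta\}v)=\str_Mu_0v_0\Phi$ for $u,v\in V^0$. Taking $u=J$ and $u=\tom$ gives \eqref{flat}.
\end{proof}

\begin{prop}\label{convergence}
Each $F_M(\tau,z|u)$ converges absolutely and uniformly on compact subsets of $\Omega$. The function $F_M$ is flat on $\Omega$, and is a block at every point of $\Omega$ of irrational slope.
\end{prop}

\begin{proof}
On the ray $q\frac{d}{dq}=D_\tau+\al D_z$. By Lemma \ref{recursion}, the vector $y=\sum y_\la q^\la$ with entries $q^{-\la_M}F_M(u^i)$ therefore satisfies $q\frac{dy}{dq}=By$ for some matrix $B=\sum B_\mu q^\mu$ over $R$. That is, $\la y_\la=\sum_\mu B_\mu y_{\la-\mu}$. Fix $0<x<1$ and $K>\sum\|B_\mu\|x^\mu$, and put $\Sigma(r)=\sum_{\la\le r}\|y_\la\|x^\la$, a finite sum. For $r>2K$ we have
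\[
2K\left(\Sigma(r)-\Sigma(2K)\right)\le\sum_{\la\le r}\la\|y_\la\|x^\la\le K\Sigma(r),
\]
so $\Sigma(r)\le2\Sigma(2K)$. Hence $y$ has entries in $R$, and $F_M(u)\in q^{\la_M}R$ for all $u\in V^0$.

Since $\al$ is irrational, distinct weights of $M$ contribute distinct powers of $q$. So the double series itself converges absolutely at every point of $\Omega$ of irrational slope. After removal of the common factor belonging to $\nu_M$, the modulus of each term is a constant times the exponential of a linear function of $(\Imm\tau,\Imm z)$, and so is convex. The image in this plane of a compact subset of $\Omega$ lies in the convex hull of the images of finitely many points of $\Omega$ of irrational slope. The Weierstrass test now gives uniform convergence. The remaining claims follow from Lemma \ref{recursion}, flatness extending to all of $\Omega$ by continuity.
\end{proof}

\begin{prop}\label{span}
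If $\Imm\tau$ is sufficiently large, then every block at $(\tau,\al\tau+\beta)$ is a linear combination of the values of the $F_M$ at that point.
\end{prop}

\begin{proof}
Choose $M_1,\dots,M_r\in\X$ such that the $\phi_{M_i}$ form a basis of the span of all the $\phi_M$, and choose $v^1,\dots,v^r\in V^0$ with $\phi_{M_i}(v^l)=\delta_{i,l}$. Let $\mathfrak m\subset R$ be the ideal of series with zero constant term. At $q=0$ the vectors \eqref{relations} become the vectors $u\circ v$ and $u\{1\}v$. By Proposition \ref{cocentre}, a linear functional on $C/\mathfrak mC$ that kills the $v^l$ is zero, so the $v^l$ span $C/\mathfrak mC$. Since $C$ is finitely generated, Nakayama's lemma provides $g\in1+\mathfrak m$ with
\[
gC\subset Rv^1+\dots+Rv^r.
\]
As $\Imm\tau\to\infty$ we have $g\to1$. So for large $\Imm\tau$ a block is determined by its values on the $v^l$, and the space of blocks has dimension at most $r$. By \eqref{leading} the matrix $k_{M_i}^{-1}q^{-\la_{M_i}}F_{M_i}(v^l)$ tends to the identity. So for large $\Imm\tau$ the $r$ blocks $F_{M_i}$ are linearly independent, and form a basis.
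\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (a) is contained in Corollary \ref{stable} and Proposition \ref{convergence}.

(b) Write $z=\al\tau+\beta$ with $\al,\beta$ real. The point $A(\tau,z)$ has slope $d\al-c\beta$, so in these coordinates
\[
\Omega_A=\HH\times\{(\al,\beta)\mid 0<\al<\eps,\ 0<d\al-c\beta<\eps\}.
\]
This set is connected, and we may assume it is nonempty. Choose a ray in it with $\al$ and $d\al-c\beta$ both irrational. By Propositions \ref{convergence} and \ref{covariance}, the function $F_M\cdot A$ is flat on $\Omega_A$ and is a block at each point of the ray. By Proposition \ref{span} there are constants $\rho_{M,M'}(A)$ such that \eqref{modular} holds at one point of the ray, for all $u$. By Lemma \ref{unique} it holds on $\Omega_A$.

(c) If $\Omega_A$ is nonempty, then the functions $F_M(\tau,z|\vac)$ remain linearly independent on it, by (2) and the identity theorem. Comparing (b) at $u=\vac$ with (1) gives $\rho(A)=\upsilon(A)$. So the column vector $F=(F_M)$ satisfies $F\cdot A=\upsilon(A)F$ on $\Omega_A$, for all $A$ and $u$.

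It remains to treat series whose domain of convergence, meaning the interior of the set of absolute convergence, is larger than $\Omega$. Since \eqref{action} is an action and $\upsilon$ is a representation, the functions $\upsilon(A)^{-1}(F\cdot A)$ on the sets $A^{-1}\Omega$ agree on overlaps. They glue to a holomorphic extension $\widehat F$ of $F$ to the invariant open set $\widehat\Omega=\bigcup_AA^{-1}\Omega$, and $\widehat F\cdot A=\upsilon(A)\widehat F$ there.

Fix $\tau$. The slice of $\widehat\Omega$ consists of those $z=\al\tau+\beta$ with $0<d\al-c\beta<\eps$ for some coprime $c,d$. It is dense, as it contains every $z$ with $\al/\beta$ irrational. It contains a punctured disc about $0$, and it is stable under $z\mapsto xz$ for $0<x\le1$. By convexity, the slice of the domain of convergence of any one series $F_M(u)$ is an open horizontal strip, possibly infinitely wide, with $0$ in its closure. The intersection of the two slices is therefore connected: each of its points is joined radially to a punctured disc or half disc about $0$. So the series agrees with $\widehat F_M(u)$ wherever both are defined. Hence \eqref{modular} holds on a dense subset of the intersection of the domains of convergence, and by continuity on all of it. \qed

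\end{document}
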